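\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Averages along tiling Cantor sets \\ can diverge for $L^1$ functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the pointwise ergodic theorem along integer Cantor sets, and the
differentiation theorem for Cantor measures at their self-similar scales, do
not extend to $L^1$. Both fail, even in $L(\log L)^a$ for every $a<1$, whenever
the digit set is a non-trivial tile of $\Z/b\Z$, where $b$ is the base. This
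covers the sums of distinct powers of $4$, the middle-half Cantor measure and
the Bernoulli convolution of ratio $1/4$. The ergodic theorem fails in every
aperiodic system.
\end{abstract}

\section{Introduction}

An `integer Cantor set' consists of the natural numbers whose expansion in a
base $b$ uses only digits from a given set $D$. The standard example with
$b=4$ is the Moser--de Bruijn sequence
\[
  \mathcal C=\{0,1,4,5,16,17,20,21,\dots\},
\]
for which $D=\{0,1\}$. The counterpart on the real line is the Cantor measure
$\mu$, the law of $\sum_{j\ge1}d_jb^{-j}$ with independent digits uniformly
distributed in $D$. These objects give rise to the averages
\begin{equation}\label{intro-avg}
  \frac1{\#(\mathcal C\cap[0,N))}\sum_{n\in\mathcal C\cap[0,N)}f(T^nx)
  \qquad\text{and}\qquad
  \int f(x-b^{-k}t)\,d\mu(t),
\end{equation}
where $T$ is a measure-preserving map. One asks for which $f$ they converge
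almost everywhere, as in the theorems of Birkhoff and Lebesgue.

The general $L^p$ theory of lacunary averages \cite{dr} does not apply, because
the Fourier transform of $\mu$ need not decay. Nevertheless, Brokering Pinilla,
Iosevich and Krause \cite{bik} proved that the first averages in
\eqref{intro-avg} converge a.e.\ for $f\in L^p$, $2\le p<\infty$, and the second
for $f\in L^2_{\rm loc}$. Differentiation theorems for certain random Cantor
sets had been obtained earlier by {\L}aba and Pramanik \cite{lp}.

In this paper we answer in the negative the question whether these two
convergence theorems extend to $L^1$. We construct non-negative integrable
functions for which the averages \eqref{intro-avg} are unbounded almost
everywhere. The functions can be taken in any Orlicz class $L\varphi(L)$ with
\[
  \varphi(t)=o\!\left(\frac{\log t}{(\log\log t)^2}\right).
\]
Our only assumption is that $D$ tiles $\Z/b\Z$ non-trivially. It holds for:
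\begin{itemize}
\item the digits $\{0,1\}$ in any even base $b\ge4$;
\item the middle-half Cantor measure;
\item the symmetric Bernoulli convolutions of ratio $1/b$, with $4\mid b$.
\end{itemize}
It does not hold for the middle-third Cantor set, whose case we leave open.

For sparse averages the answer in $L^1$ depends on the sequence. The $L^1$
ergodic theorem holds along $\lfloor n^c\rfloor$ for $c>1$ close to $1$
\cite{uz} and along sufficiently dense random sequences \cite{lv1} (see also
\cite{bck}). It fails along the squares \cite{bm}, the higher powers and the
primes \cite{lv2}. These counterexamples exploit the uneven distribution of the
sequence in residue classes. Our mechanism is different. We adapt the recursive
construction that Ornstein \cite{o} found for self-adjoint Markov operators, in
the form that Tao \cite{t} gave it for the free group. In that construction,
mass which has already been used is spread over a second region, where it
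lowers the amount of new mass that is needed.

The difficulty is that the new mass must arrive on the second region, and
nowhere else, after the spreading has taken place. Ornstein and Tao achieve
this with a delay built into the state space. We only have convolutions at our
disposal, and they act on old and new mass alike. The new ingredient (Lemma
\ref{main-lem}) is a set of measure about $1/2$ with two opposite properties.
One averaging step turns its indicator into a nearly constant function. The
same step nearly produces its indicator from a suitable non-negative function.
The first property comes from the carries of base-$b$ addition, the second from
the tiling.

Section \ref{sec-setup} contains the assumptions, the main theorem and
examples. In Section \ref{sec-tori} we carry out the recursion for a model on
high-dimensional tori. In Section \ref{sec-pf} we transfer the model to the
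circle and deduce the main theorem. The facts on self-similar tiles that we use
are proved in the Appendix.

\section{Setup and results}\label{sec-setup}

Fix an integer $b\ge2$ and a finite set $D\subset\Z$. We assume:
\begin{itemize}
\item[(A1)] There is a finite set $D'\subset\Z$ such that every residue class
  mod $b$ is represented exactly once as $d+d'$, with $d\in D$ and $d'\in D'$.
\item[(A2)] $2\le\#D<b$.
\end{itemize}
Thus the elements of $D$ are distinct mod $b$, and $\#D'=b/\#D\ge2$. Let
$d_1,d_2,\dots$ be independent and uniformly distributed in $D$, and let $\mu$
be the law of
\begin{equation}\label{def-X}
  X:=\sum_{j\ge1}d_jb^{-j}.
\end{equation}
For $k\ge0$ and a Borel function $f\ge0$ on $\R$, set
\begin{equation}\label{def-H}
  H_kf(x):=\int f(x-b^{-k}t)\,d\mu(t)=\E f(x-b^{-k}X).
\end{equation}
We write $\T:=\R/\Z$ and identify functions on $\T$ with $1$-periodic
functions. Lebesgue measure, on $\R$ or on a torus, is denoted by $|\cdot|$.

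For $k\ge1$, let $\mathcal C_k$ be the set of the $(\#D)^k$ integers
$\sum_{j=0}^{k-1}c_jb^j$ with $c_j\in D$. If $T$ is an automorphism of a
standard probability space $(\Omega,m)$ and $f\ge0$ is measurable on $\Omega$,
set
\begin{equation}\label{def-A}
  A_kf:=\frac1{\#\mathcal C_k}\sum_{n\in\mathcal C_k}f\circ T^n.
\end{equation}
When $0\in D\subset\{0,\dots,b-1\}$, this is the first average in
\eqref{intro-avg}, with $N=b^k$. Recall that $T$ is \emph{aperiodic} if its
periodic points form a null set.

Apart from Rokhlin's lemma and textbook facts, the only result we quote is the
following theorem of Gr\"ochenig and Haas \cite{gh}.

\begin{theorem}\label{thm-gh}
Let $E\subset\Z$ be a complete residue system mod $b$, with $0\in E$ and
$\gcd E=1$. Then the compact set
\[
  Q:=\Big\{\sum_{j\ge1}e_jb^{-j}\ \Big|\ e_j\in E\Big\}
\]
has Lebesgue measure $1$.
\end{theorem}

We now state our main result.

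\begin{theorem}\label{main-thm}
Assume {\rm(A1)--(A2)}. Let $\varphi:[0,\infty)\to[1,\infty)$ be continuous and
non-decreasing, with
\begin{equation}\label{growth}
  \lim_{t\to\infty}\varphi(t)\,\frac{(\log\log t)^2}{\log t}=0.
\end{equation}
Then:
\begin{itemize}
\item[(a)] There is a $1$-periodic Borel function $f\ge0$ with
  $\int_0^1f\varphi(f)\,dx<\infty$ such that
  \[
    \limsup_{k\to\infty}H_kf(x)=\infty\quad\text{for a.e.\ }x\in\R.
  \]
\item[(b)] For every aperiodic automorphism $T$ of a standard probability space
  $(\Omega,m)$, there is $f\ge0$ with $\int f\varphi(f)\,dm<\infty$ such that
  \[
    \limsup_{k\to\infty}A_kf=\infty\quad m\text{-a.e.}
  \]
\end{itemize}
In particular, neither $\sup_kH_k$ nor $\sup_kA_k$ is of weak type $(1,1)$.
\end{theorem}

\begin{remark}
The condition $\#D<b$ is necessary for (a). If $D$ is a complete residue
system, then $\mu$ has compact support and a bounded density (see the argument
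in Appendix \ref{app-tile}), so $H_kf\to f$ a.e.\ for all $f\in L^1_{\rm loc}$.
Therefore, among the digit sets with at least two elements that satisfy (A1),
differentiation holds in $L^1$ if and only if $\mu$ is absolutely continuous.
\end{remark}

\begin{remark}
Carries are essential. Take $b=4$ and $D=\{0,2\}$, and replace $\T$ by the
group $(\Z/4\Z)^{\mathbb N}$, where digits are added without carries. The
analogues of the $H_k$ are then conditional expectations on an increasing
filtration, and they converge a.e.\ on $L^1$ by Doob's theorem. On $\T$, the
same digits satisfy (A1)--(A2).
\end{remark}

\begin{remark}
Theorem \ref{main-thm} stops just short of $L\log L$. We do not know whether
convergence holds in that class.
\end{remark}

\subsection{Examples}

\paragraph{1. Consecutive digits.} Let $D=\{0,\dots,q-1\}$, where $q\mid b$ and
$1<q<b$. Then (A1) holds with $D'=\{0,q,\dots,b-q\}$. The choice $q=2$, $b=4$
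gives the Moser--de Bruijn sequence.

\paragraph{2. The middle-half Cantor measure.} Here $b=4$ and $D=\{0,3\}$, and
one can take $D'=\{0,2\}$. The product $\mu\times\mu$ is the natural measure on
the four-corner Cantor set. Using functions of the first variable only, we see
that differentiation in $L^1$ fails for it too.

\paragraph{3. Bernoulli convolutions.} If $4\mid b$ and $D=\{-1,1\}$, take
$D'=\{0,1\}+\{0,4,\dots,b-4\}$. The measure $\mu$ is the law of
$\sum_j\pm b^{-j}$. So the failure is not caused by a lack of symmetry.

\section{Averages on tori}\label{sec-tori}

In this section we study a model in which each averaging step acts on one
coordinate of our choice. All constants denoted $C$ depend only on $b$ and $D$,
and may change from line to line.

For a function $g$ on $\T^d$ and $1\le i\le d$, let
\[
  S_ig(y):=\E\,g(y-Xe_i),
\]
where $e_i$ is the $i$-th coordinate vector. The operators $S_i$ are positive,
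commute, fix the constants and preserve integrals. In particular they are
contractions of $L^1$. A \emph{word} is a finite sequence $w=(i_1,\dots,i_L)$
in $\{1,\dots,d\}$. It is \emph{full} if every index occurs in it. We set
\begin{equation}\label{def-Mw}
  S_wg:=S_{i_L}\cdots S_{i_1}g,\qquad
  M_wg:=\max_{0\le\ell\le L}S_{i_\ell}\cdots S_{i_1}g,
\end{equation}
where the term $\ell=0$ is $g$ itself. We write $u_+:=\max\{u,0\}$.

\begin{theorem}\label{thm-tori}
Assume {\rm(A1)--(A2)}. For every integer $K\ge3$ there exist $d\ge1$, a full
word $w$ and a measurable function $f\ge0$ on $\T^d$ such that
\[
  \int f\le\frac5K,\qquad
  \int(1-M_wf)_+\le\frac2K,\qquad
  \|f\|_\infty\le\exp(CK\log^2K).
\]
\end{theorem}

The tiling assumption enters through the following lemma, whose proof is given
in the Appendix. In it, $\mu$ is viewed as a measure on $\T$.

\begin{lemma}\label{lem-tile}
There exist a measurable function $s:\T\to\{-1,1\}$, not a.e.\ constant, and
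positive measures $\nu_+,\nu_-$ on $\T$, such that:
\begin{itemize}
\item[(a)] $\mu*\nu_\pm$ is absolutely continuous, with density
  $1_{\{s=\pm1\}}$;
\item[(b)] for some $\gamma>0$ and all $h\in\R$,
  $\|s(\cdot-h)-s\|_1\le C|h|^\gamma$.
\end{itemize}
\end{lemma}

For the Moser--de Bruijn sequence one has $\{s=1\}=[0,1/2)$, and (a) expresses
the fact that a base-$4$ digit is uniquely the sum of an element of $\{0,1\}$
and an element of $\{0,2\}$.

Taking products, we obtain the set announced in the Introduction.

\begin{lemma}\label{main-lem}
For every $\eps\in(0,1/8]$ there exist $r\ge1$, two indicator functions
$\chi_+,\chi_-$ on $\T^r$ with $\chi_++\chi_-=1$, and a function $\Psi\ge0$ on
$\T^r$ such that, writing $S:=S_r\cdots S_1$:
\begin{itemize}
\item[(a)] $\|S\chi_\pm-\tfrac12\|_1\le\eps$;
\item[(b)] $\|S\Psi-\chi_+\|_1\le\eps$ and $\int\Psi=\int\chi_+$;
\item[(c)] $\|\Psi\|_\infty\le\exp\big(C\log^2(1/\eps)\big)$.
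\end{itemize}
\end{lemma}

\begin{proof}
The support of $X$ contains distinct points that are arbitrarily close to each
other. Hence, for an integer $n\neq0$, the variable $nX$ is not a.s.\ constant
mod $1$, which means that $|\hat\mu(n)|<1$. Since $s$ is not constant,
Parseval's identity gives
\[
  \|\mu*s\|_1\le\|\mu*s\|_2<\|s\|_2=1.
\]
Fix $\theta\in(0,1)$ with $\|\mu*s\|_1\le\theta$, and let $r$ be the least
integer with $\theta^r\le\eps$. Then $r\le C\log(1/\eps)$. With the notation
$g^{\otimes r}(z):=g(z_1)\cdots g(z_r)$, set
\[
  \chi_\pm:=\tfrac12\big(1\pm s^{\otimes r}\big).
\]
We have $S\chi_\pm-\frac12=\pm\frac12(\mu*s)^{\otimes r}$, whose $L^1$ norm is
at most $\theta^r/2$. This proves (a).

For $\delta\in(0,1)$, let $\kappa:=\delta^{-1}1_{[0,\delta]}$ and
$\psi_\pm:=\nu_\pm*\kappa$. Define
\[
  \Psi:=\tfrac12\big[(\psi_++\psi_-)^{\otimes r}
        +(\psi_+-\psi_-)^{\otimes r}\big].
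\]
As $|\psi_+-\psi_-|\le\psi_++\psi_-$, the function $\Psi$ is non-negative.
Lemma \ref{lem-tile}(a) shows that $\nu_++\nu_-$ is a probability measure, so
$\|\Psi\|_\infty\le\delta^{-r}$. It also gives
\[
  S\Psi=\tfrac12\big(1+(s*\kappa)^{\otimes r}\big).
\]
Integrating, we find $\int\Psi=\int\chi_+$. Since $|s*\kappa|\le1$, we can
replace the factors one at a time and use Lemma \ref{lem-tile}(b) to get
\[
  \|S\Psi-\chi_+\|_1\le r\,\|s*\kappa-s\|_1\le Cr\delta^\gamma.
\]
The right-hand side is at most $\eps$ for some $\delta$ with
$\log(1/\delta)\le C\log(1/\eps)$. This choice yields (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tori}]
Apply Lemma \ref{main-lem} with $\eps:=K^{-3}$. Following \cite{o,t}, define
\begin{equation}\label{def-alpha}
  \alpha_0:=1,\qquad
  \alpha_{k+1}:=\frac{\alpha_k}2+\Big(1-\frac{\alpha_k}2\Big)\frac{\alpha_k}2
  =\alpha_k\Big(1-\frac{\alpha_k}4\Big).
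\end{equation}
Then $0<\alpha_k\le1$ and $1/\alpha_{k+1}\ge1/\alpha_k+1/4$, so that
$\alpha_K\le4/K$.

We construct recursively a torus $Y_k$, a full word $w_k$ and a bounded function
$f_k\ge0$ on $Y_k$. We will keep track of the two errors
\[
  \rho_k:=\|S_{w_k}f_k-\alpha_k\|_1,\qquad
  \eta_k:=\int(1-M_{w_k}f_k)_+.
\]
Let $Y_0$ be a point, $w_0$ the empty word and $f_0:=1$. Thus
$\rho_0=\eta_0=0$.

Given $Y_k,w_k,f_k$, let $Y_{k+1}:=\T^r\times Y_k\times Y_k$, with coordinates
$(z,y,y')$, and
\begin{equation}\label{rec-f}
  f_{k+1}(z,y,y'):=\chi_-(z)f_k(y)+\Big(1-\frac{\alpha_k}2\Big)\Psi(z)f_k(y').
\end{equation}
The word $w_{k+1}$ is the concatenation of four parts, in this order:
\begin{enumerate}
\item the word $w_k$, acting on $y$;
\item each coordinate of $z$ once, which amounts to applying $S$;
\item the word $w_k$, acting on $y'$;
\item each coordinate of $z$ once more.
\end{enumerate}
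It is a full word. In the rest of this step we abbreviate $\alpha:=\alpha_k$,
$v:=S_{w_k}f_k$ and $u:=\min\{1,M_{w_k}f_k\}$.

We first estimate $\rho_{k+1}$. After all four parts,
\[
  S_{w_{k+1}}f_{k+1}
  =S^2\chi_-(z)\,v(y)+\Big(1-\frac\alpha2\Big)S^2\Psi(z)\,v(y').
\]
Replacing both occurrences of $v$ by the constant $\alpha$ changes this
function, in $L^1$, by at most
\[
  \Big(\int\chi_-+\int\Psi\Big)\rho_k=\rho_k.
\]
By Lemma \ref{main-lem}, $\|S^2\chi_--\frac12\|_1\le\eps$ and
\[
  \|S^2\Psi-\tfrac12\|_1\le\|S\Psi-\chi_+\|_1+\|S\chi_+-\tfrac12\|_1\le2\eps.
\]
Comparing with \eqref{def-alpha}, we obtain $\rho_{k+1}\le\rho_k+3\eps$.
Therefore
\begin{equation}\label{est-rho}
  \rho_k\le3k\eps.
\end{equation}

Next we estimate $\eta_{k+1}$. Write $M:=M_{w_{k+1}}f_{k+1}$. Considering only
the prefixes of $w_{k+1}$ that end in the first part, and dropping the second
term of \eqref{rec-f}, we get
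\begin{equation}\label{low1}
  M(z,y,y')\ge\chi_-(z)\,u(y).
\end{equation}
During the third part, the first term of \eqref{rec-f} has become
$S\chi_-(z)v(y)$. It stays unchanged there, because it does not depend on $y'$.
Hence
\[
  M(z,y,y')\ge S\chi_-(z)\,v(y)+\Big(1-\frac\alpha2\Big)S\Psi(z)\,u(y').
\]
Set
\[
  R(z,y):=\Big|S\chi_-(z)v(y)-\frac\alpha2\Big|+\big|S\Psi(z)-\chi_+(z)\big|.
\]
By Lemma \ref{main-lem}, $\int R\le\rho_k+2\eps$. At the points where
$\chi_+(z)=1$, using $0\le u\le1$, we find
\begin{equation}\label{low2}
  M(z,y,y')\ge\frac\alpha2+\Big(1-\frac\alpha2\Big)u(y')-R(z,y)
  \ge u(y')-R(z,y).
\end{equation}
Together, \eqref{low1} and \eqref{low2} give
\[
  (1-M)_+\le\chi_-(z)\,(1-u(y))+\chi_+(z)\,(1-u(y'))+R(z,y).
\]
Integrating, $\eta_{k+1}\le\eta_k+\rho_k+2\eps$. By \eqref{est-rho},
\[
  \eta_K\le\sum_{k=0}^{K-1}(3k+2)\eps\le2K^2\eps=\frac2K.
\]

We take $f:=f_K$ and $w:=w_K$. Since $S_w$ preserves integrals,
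\[
  \int f\le\alpha_K+\rho_K\le\frac4K+\frac3{K^2}\le\frac5K.
\]
Finally, \eqref{rec-f} and Lemma \ref{main-lem}(c) imply
$\|f\|_\infty\le(1+\|\Psi\|_\infty)^K\le\exp(CK\log^2K)$.
\end{proof}

\section{Proof of the main theorem}\label{sec-pf}

We transfer Theorem \ref{thm-tori} to the circle by placing the letters of the
word at widely separated scales. The use of rapidly growing frequencies to
imitate independent coordinates is classical; see, for instance, \cite{bo}.
Here a coordinate is assigned the sum of all the frequencies attached to its
occurrences in the word.

\begin{proposition}\label{prop-circle}
For every $K\ge3$ there exist a continuous function $F\ge0$ on $\T$ and a finite
set $\mathcal N$ of integers, all larger than $K$, such that
\[
  \int F\le\frac6K,\qquad
  \int\Big(1-\max_{n\in\mathcal N}H_nF\Big)_+\le\frac3K,\qquad
  \|F\|_\infty\le\exp(CK\log^2K).
\]
\end{proposition}

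\begin{proof}
Let $d$, $w=(i_1,\dots,i_L)$ and $f$ be given by Theorem \ref{thm-tori}.
Convolving $f$ with a continuous approximate identity preserves its integral
and does not increase its supremum. Also,
$\|M_wf-M_w\tilde f\|_1\le(L+1)\|f-\tilde f\|_1$ for any $\tilde f$. So we may
assume that $f$ is continuous, at the price of the weaker bound
\begin{equation}\label{cont-bound}
  \int(1-M_wf)_+\le\frac5{2K}.
\end{equation}

For an integer $g>K$, which will be taken large, set $n_\ell:=(L+1-\ell)g$ for
$0\le\ell\le L$. Define the homomorphism $\pi:\R\to\T^d$ and the function $F$ by
\[
  \pi(x):=\sum_{\ell=1}^Lb^{n_\ell}x\,e_{i_\ell}\pmod{\Z^d},\qquad
  F:=f\circ\pi.
\]
Both are $1$-periodic. We claim that, as $g\to\infty$:
\begin{itemize}
\item[(i)] the image of the Lebesgue measure of $\T$ under $\pi$ converges
  weakly to the Lebesgue measure of $\T^d$;
\item[(ii)] for each $0\le p\le L$,
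  $\ H_{n_p}F-(S_{i_p}\cdots S_{i_1}f)\circ\pi\to0$ uniformly.
\end{itemize}

To prove (i), take $\xi\in\Z^d\setminus\{0\}$. The corresponding character of
$\T^d$, composed with $\pi$, is the character of $\T$ of frequency
$\sum_\ell\xi_{i_\ell}b^{n_\ell}$. Since $w$ is full, some $\xi_{i_\ell}$ is
non-zero, and the first such term dominates the sum when $g$ is large. So the
frequency is non-zero for large $g$, and Weyl's criterion applies.

To prove (ii), write
\[
  H_{n_p}F(x)=\E f\big(\pi(x)-\pi(b^{-n_p}X)\big),\qquad
  \pi(b^{-n_p}X)=\sum_{\ell=1}^Lb^{(p-\ell)g}X\,e_{i_\ell}.
\]
Let $\Delta:=\max_{c\in D}|c|$, so that $|X|\le\Delta$. Each term with $\ell>p$
has norm at most $\Delta b^{-g}$. For $\ell\le p$, since the digits are
integers,
\[
  b^{(p-\ell)g}X\equiv\sum_{j\ge1}d_{(p-\ell)g+j}\,b^{-j}\pmod1.
\]
In each of these $p$ series, keep the first $g$ digits and replace the others
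with fresh independent ones. This changes each series by at most
$2\Delta b^{-g}$. The digits that are kept form disjoint blocks, so the
resulting variables $X_1,\dots,X_p$ are independent copies of $X$. Now
\[
  \E f\Big(y-\sum_{\ell=1}^pX_\ell e_{i_\ell}\Big)=S_{i_p}\cdots S_{i_1}f(y),
\]
and (ii) follows from the uniform continuity of $f$.

Put $\mathcal N:=\{n_0,\dots,n_L\}$. The function $M_wf$ is continuous, so (i)
and (ii) imply
\[
  \int F\to\int f,\qquad
  \int\Big(1-\max_{n\in\mathcal N}H_nF\Big)_+\to\int(1-M_wf)_+.
\]
In view of \eqref{cont-bound}, any sufficiently large $g$ will do.
\end{proof}

The next lemma puts the two parts of Theorem \ref{main-thm} on the same
footing.

\begin{lemma}\label{lem-both}
Let $(\Omega,m,U_k)$ be either $(\T,|\cdot|,H_k)$ or $(\Omega,m,A_k)$, with $T$
aperiodic. For every $K\ge3$ there is a Borel function $G_K\ge0$ on $\Omega$
such that $\sup G_K\le\exp(CK\log^2K)$ and
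\begin{equation}\label{both}
  \int G_K\,dm\le\frac7K,\qquad
  m\Big(\sup_{k\ge K}U_kG_K>\frac12\Big)\ge1-\frac7K.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ and $\mathcal N$ be as in Proposition \ref{prop-circle}. In the first
case, take $G_K:=F$ and use Markov's inequality.

In the second case, fix an integer $N\ge K+\max\mathcal N$ and consider the
$b^N$-periodic sequence $a(i):=F(-ib^{-N})$, $i\in\Z$. For $n\in\mathcal N$, its
average along $\mathcal C_{N-n}$ is
\[
  a_n(i):=\frac1{\#\mathcal C_{N-n}}\sum_{c\in\mathcal C_{N-n}}a(i+c)
  =\E F\Big(-ib^{-N}-\sum_{j=n+1}^Nd_jb^{-j}\Big).
\]
As $F$ is uniformly continuous, $a_n(i)-H_nF(-ib^{-N})\to0$ when $N\to\infty$,
uniformly in $i$. Passing to Riemann sums in Proposition \ref{prop-circle}, we
can choose $N$ so that, over one period,
\[
  \text{mean of }a<\frac7K,\qquad
  \text{mean of }\Big(1-\max_{n\in\mathcal N}a_n\Big)_+<\frac7{2K}.
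\]
By the second inequality, the set
$I:=\{i\in\Z:\max_{n\in\mathcal N}a_n(i)>1/2\}$ has density strictly larger
than $1-7/K$.

Let $J$ be a multiple of $b^N$. By Rokhlin's lemma there is a set $B$ such that
$B,TB,\dots,T^{J-1}B$ are disjoint and their union has measure at least
$1-1/J$. Define $G_K:=a(i)$ on $T^iB$, for $0\le i<J$, and $G_K:=0$ elsewhere.
Then $\int G_K\,dm\le7/K$. Let $\Lambda$ be the largest absolute value of an
element of $\bigcup_{n\in\mathcal N}\mathcal C_{N-n}$. It does not depend on
$J$. For $\Lambda\le i<J-\Lambda$ and $n\in\mathcal N$, we have
$A_{N-n}G_K=a_n(i)$ on $T^iB$, and $N-n\ge K$. As $J\to\infty$, the total
measure of those levels with $i\in I$ tends to the density of $I$. So
\eqref{both} holds for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We use the notation of Lemma \ref{lem-both}. For fixed $j\ge1$, assumption
\eqref{growth} gives
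\[
  \varphi\big(j\exp(CK\log^2K)\big)=o(K)\qquad(K\to\infty).
\]
Hence we can choose $K_j\ge3\cdot2^j$ so large that
\[
  \int jG_{K_j}\,\varphi(jG_{K_j})\,dm
  \le\frac{7j}{K_j}\,\varphi\big(j\exp(CK_j\log^2K_j)\big)\le2^{-j}.
\]
Set $f:=\sup_{j\ge1}jG_{K_j}$. The function $t\mapsto t\varphi(t)$ is continuous
and increasing, so
\[
  \int f\varphi(f)\,dm\le\sum_{j\ge1}\int jG_{K_j}\,\varphi(jG_{K_j})\,dm\le1.
\]
In particular $f$ is integrable.

Since $\sum_j7/K_j<\infty$, the Borel--Cantelli lemma and \eqref{both} show
that, for a.e.\ $x$ and all sufficiently large $j$, there is $k\ge K_j$ with
\[
  U_kf(x)\ge j\,U_kG_{K_j}(x)>\frac j2.
\]
Therefore $\limsup_kU_kf=\infty$ a.e., which proves (a) and (b).

A weak type $(1,1)$ inequality would make the maximal function of an integrable
function finite a.e., so it fails for $\sup_kA_k$ and for $\sup_kH_k$ on $\T$.
It fails for $\sup_kH_k$ on $\R$ as well, because the values of $H_kf$ on
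$[0,1]$ depend only on the restriction of $f$ to a fixed bounded interval.
\end{proof}

\appendix

\section{Appendix: Self-similar tiles}

\subsection{Proof of Lemma \ref{lem-tile}(a)}\label{app-tile}

We first normalize $D'$ so that Theorem \ref{thm-gh} applies to $E:=D+D'$. Let
$q\ge1$ be the greatest common divisor of the differences of elements of $D$,
and let $a_0\ne a_1$ be in $D'$. Adding a multiple of $b$ to $a_1$ preserves
(A1). By the Chinese remainder theorem, we can do so in such a way that
$a_1-a_0$ is not divisible by any prime that divides $q$ but not $b$.

Suppose that a prime divides all the differences of elements of $E$. It then
divides $q$ and $a_1-a_0$, and so it divides $b$. This is impossible, since $E$
represents every residue mod $b$. After translating $D'$ we thus have $0\in E$
and $\gcd E=1$, whence $|Q|=1$.

Let $X'$ be independent of $X$ and defined as in \eqref{def-X}, with $D'$ in
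place of $D$. By (A1), $Y:=X+X'$ has the form $\sum_je_jb^{-j}$, with
independent digits uniformly distributed in $E$. Write a non-zero integer as
$n=b^{j-1}n'$, with $b\nmid n'$. The $j$-th digit contributes to
$\E\,e^{2\pi inY}$ the factor
\[
  \frac1b\sum_{e\in E}\exp(2\pi in'e/b)=0.
\]
So $Y$ is uniformly distributed mod $1$. It follows that the law of $Y$ on $\R$
has a density bounded by $1$. This density vanishes outside $Q$, and $|Q|=1$,
so it equals $1_Q$. The uniformity mod $1$ now reads
\begin{equation}\label{tiling}
  \sum_{n\in\Z}1_Q(y-n)=1\quad\text{for a.e.\ }y.
\end{equation}

For $a\in D'$, let $\nu_a$ be $\#D/b$ times the law of $(a+X')/b$ mod $1$. We
have $X=(d_1+\tilde X)/b$, where $\tilde X$ is a copy of $X$ independent of
$d_1$. Hence $X+(a+X')/b$ has the law of $(d_1+a+Y)/b$, with $d_1$ and $Y$
independent. Consequently $\mu*\nu_a$ has density
\begin{equation}\label{def-ha}
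  h_a(x):=\sum_{c\in D}\sum_{n\in\Z}1_Q(bx-c-a-bn)
\end{equation}
on $\T$. The functions $h_a$ take non-negative integer values. By (A1) and
\eqref{tiling}, $\sum_{a\in D'}h_a=1$ a.e. They are therefore the indicators of
a partition of $\T$ into sets of measure $\#D/b\in(0,1)$.

Fix $a\in D'$. Assertion (a) holds with
\[
  s:=2h_a-1,\qquad\nu_+:=\nu_a,\qquad
  \nu_-:=\sum_{a'\in D'\setminus\{a\}}\nu_{a'}.
\]

\subsection{Proof of Lemma \ref{lem-tile}(b)}

By \eqref{def-ha}, it is enough to show that
\begin{equation}\label{holder}
  \int_\R|1_Q(y+h)-1_Q(y)|\,dy\le C|h|^\gamma.
\end{equation}
The left-hand side equals $2\,\Prob(Y+h\notin Q)$, which is at most
$2\,\Prob\big(\operatorname{dist}(Y,\R\setminus Q)\le|h|\big)$.

The set $Q+\Z$ is closed and, by \eqref{tiling}, has full measure, so it equals
$\R$. By Baire's theorem, $Q$ has an interior point. Let $\omega\in E^p$ be a
long initial block of an expansion of that point, and let $Q_\omega$ be the set
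of points of $Q$ having an expansion that begins with $\omega$. If $p$ is large
enough, $Q_\omega$ is at a distance $\beta>0$ from $\R\setminus Q$.

Suppose that the digits of $Y$ in positions $jp+1,\dots,jp+p$ spell $\omega$.
Then $Y\in y_0+b^{-jp}Q_\omega$, where $y_0$ is the sum of the first $jp$ terms
of the series of $Y$. Moreover $y_0+b^{-jp}Q\subset Q$. Thus
$\operatorname{dist}(Y,\R\setminus Q)\ge\beta b^{-jp}$. For different $j\ge0$
these events are independent, and each has probability $b^{-p}$. We conclude
that, for every $n\ge1$,
\[
  \Prob\big(\operatorname{dist}(Y,\R\setminus Q)<\beta b^{-np}\big)
  \le(1-b^{-p})^n.
\]
This gives \eqref{holder}, with $\gamma=-\log(1-b^{-p})/(p\log b)$.
\hfill$\square$

\end{document}
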